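\documentclass[a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\rr{{\mathbb R}}
\def\cc{{\mathbb C}}
\def\nn{{\mathbb N}}
\def\zz{{\mathbb Z}}
\def\al{\alpha}
\def\Ga{\Gamma}
\def\de{\delta}
\def\om{\omega}
\def\ep{\varepsilon}
\def\te{\theta}
\def\lkb{\lesssim}

\begin{document}

\title[Besicovitch sets of Cantor graphs]{Besicovitch sets of Cantor graphs:
a short proof and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hausdorff dimension, Besicovitch set, Cantor staircase}
\subjclass[2010]{28A78}

\begin{abstract}
Altaf, Cs\"ornyei and H\'era stated that a planar set containing a rotated copy
of a Cantor graph $\Ga$ in every direction has Hausdorff dimension at least
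$\min(2-s^2,1/s)$, where $s$ is the dimension of the underlying Cantor set.
Their argument uses that the pieces of $\Ga$ of any one generation are
translates of each other. Under a weaker hypothesis we give a short proof of
the bound $2-s^2$ for every $s$. We also show that some hypothesis is needed:
in the generality in which it was stated, the theorem is false.
\end{abstract}

\maketitle

\section{Introduction}

A planar set with a unit segment in every direction has Hausdorff dimension
$2$, by a theorem of Davies \cite{D}. If the segment is replaced by another
rectifiable set $\Ga$, one obtains the notion of a $\Ga$-Besicovitch set, and
the answer depends on $\Ga$. A circular arc can be turned around inside its own
circle. Chang and Cs\"ornyei \cite{CC} proved that, for every rectifiable
$\Ga$, some set of area zero contains almost all of a copy of $\Ga$ in each
direction. Altaf \cite{A} constructed a monotone graph of positive length, with
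vertical tangents almost everywhere, that has a one-dimensional Besicovitch set.

Lower bounds for sets resembling the devil's staircase were studied by Altaf,
Cs\"ornyei and H\'era \cite{ACH}. Their Cantor graphs lie over Cantor sets of
dimension $s=\log b/\log a$, obtained by repeatedly keeping $b$ out of $a$
subintervals, with a free choice in every interval. For all these graphs,
\cite[Theorem 2.1]{ACH} asserts that Borel $\Ga$-Besicovitch sets $E$ satisfy
\begin{equation}\label{old}
\dim E\geq\min\left(2-s^2,\frac1s\right).
\end{equation}

We do not prove \eqref{old} in that generality, because it is false: Theorem
\ref{counter} gives a monotone Cantor graph with $s=1/2$ and a Borel
Besicovitch set of dimension at most $1.7$, whereas \eqref{old} would give
$1.75$. The proof in \cite{ACH} tacitly assumes that the same choice is made in
all intervals of a generation (see Remark \ref{gap}). For these graphs, which
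include the devil's staircase and all self-affine Cantor graphs, and for a
larger class, Theorem \ref{lower} gives $\dim E\geq 2-s^2$. This implies
\eqref{old}, and improves it when $s>(\sqrt5-1)/2$.

The proof in \cite{ACH} counts intersecting rectangles at several scales, with
separate arguments for small, large and very large angles and for several
ranges of $s$. We first pass to a subset of $\Ga$ of dimension close to $1$, on
which the first coordinate is a H\"older function of the second, even modulo a
lattice. The rectangle counts are then replaced by the single inequality
\eqref{key}, which serves for all the angles we need and for all $s$.

Estimating pairwise intersections is C\'ordoba's method \cite{Co}. The ideas of
splitting the digits at the scale of the angle, and of using transversality
twice, are taken from \cite{ACH}, although no result of that paper is used in
our proofs. The counterexample imitates a very flat circular arc at a sparse
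sequence of scales. Circular arcs play a similar role in \cite{A}, where the
subdivision ratios are unbounded, so that the graph is not of the kind
considered here. For Baire category constructions of Besicovitch-type sets, see
\cite{K} and \cite{CCHK}.

Section \ref{setup} contains the definitions and the two theorems. In Section
\ref{main} we prove the intersection estimate, Proposition \ref{pairs}, and in
Section \ref{energy} we deduce Theorem \ref{lower} by the energy method. The
counterexample is given in Section \ref{example}, which is independent of
Sections \ref{main} and \ref{energy}.

\subsection{Notation}
We identify $\rr^2$ with $\cc$, and write $p=p_1+ip_2$ for points of the plane.
Hausdorff dimension is denoted by $\dim$. For $v\in\rr$ and $r>0$, let $\|v\|_r$
be the distance from $v$ to $r\zz$. This is subadditive in $v$ and at most
$|v|$, and it equals $|v|$ when $|v|\leq r/2$. The constants in $\lkb$ and
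$O(\cdot)$ may depend on $\Ga$ and on the parameters $L$ and $u$ in Sections
\ref{main} and \ref{energy}. In Section \ref{example} they depend only on $a$
and $b$.

\section{The setup and the main results}\label{setup}

\subsection{Cantor sets and Cantor graphs}
Fix integers $2\leq b<a$, and put $s=\log b/\log a$ and $D=\{0,\dots,b-1\}$. To
each finite word $w$ over $D$, including the empty word, attach an injective map
$\varphi_w\colon D\to\{0,\dots,a-1\}$. For $t\in D^\nn$ write
$t|_j=t_1\dots t_j$ and
$$
x(t)=\sum_{j=1}^\infty\frac{\varphi_{t|_{j-1}}(t_j)}{a^j},\qquad
y(t)=\sum_{j=1}^\infty\frac{t_j}{b^j}.
$$
The values of $x$ form a Cantor set of dimension $s$, and the compact set
$$\Ga=\{x(t)+iy(t):t\in D^\nn\}$$
is a \emph{Cantor graph} over it.

These are exactly the graphs of \cite{ACH}. Indeed, with
$x_j=\varphi_{t|_{j-1}}(t_j)$, the words $t|_n$ and $x_1\dots x_n$ determine
each other. The digit set $J_{(x_1\dots x_n)}$ of that paper is the range of
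$\varphi_{t|_n}$, and the bijection $\sigma_{(x_1\dots x_n)}$ is the inverse of
$\varphi_{t|_n}$.

Two words $v,v'$ of the same length have the same \emph{type} if
$\varphi_{vw}=\varphi_{v'w}$ for every finite word $w$. The corresponding pieces
of $\Ga$ are then translates of each other. Let $K_m$ be the number of types of
words of length $m$. We call $\Ga$ \emph{homogeneous} if $K_m=1$ for all $m$,
that is, if $\varphi_w$ depends only on the length of $w$.

\subsection{Besicovitch sets of Cantor graphs}
A set $E\subset\cc$ is a \emph{$\Ga$-Besicovitch set} if for each
$\te\in[0,\pi]$ it contains a translate $e^{i\te}\Ga+\om_\te$ of $e^{i\te}\Ga$.
No measurability is assumed.

\begin{theorem}\label{lower}
Suppose that $\Ga$ is homogeneous or, more generally, that $\log K_m=o(m)$. Then
every $\Ga$-Besicovitch set $E$ satisfies
$$\dim E\geq 2-s^2.$$
\end{theorem}

\begin{theorem}\label{counter}
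If $a\geq b^2$, then there are a Cantor graph $\Ga$, with every $\varphi_w$
increasing, and a $\Ga$-Besicovitch set $E$ of class $G_\de$ such that
$$\dim E\leq 2-s+\frac{\log4}{\log a}.$$
For $a=1024$ and $b=32$ the right hand side is $1.7$, so \eqref{old} fails.
\end{theorem}

\begin{remark}\label{gap}
In the proof of \cite[Lemma 3.6]{ACH}, a corner of a rectangle of generation $n$
is split into a head, given by its first $m$ digits, and a tail. It is then
asserted that there are $b^{n-m}$ possible tails and, in Claim 3.9 of that
paper, that a tail is determined by its second coordinate. Both statements hold
for homogeneous graphs. In general, however, the possible tails depend on the
head.

The weaker bound $\dim E\geq 2-s$ of \cite[Remark 3.5]{ACH} is not affected.
Replacing $(a,b)$ by $(a^l,b^l)$ with $l$ large in Theorem \ref{counter}, we see
that for $s\leq1/2$ it is the best bound for general Cantor graphs that depends
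on $s$ alone.
\end{remark}

\section{Main proof}\label{main}

Assume that $\log K_m=o(m)$. Fix an integer $L\geq4$, and put
$$\al=1-\frac1L,\qquad d=2-s^2-\frac3L.$$
Let $\Ga_0\subset\Ga$ consist of the points $x(t)+iy(t)$ for which $t_j=0$
whenever $L$ divides $j$. Each point of $\Ga_0$ comes from a unique such $t$,
its \emph{code}. The \emph{$m$-type} of the point is the type of $t|_m$.

Let $\mu$ be the probability measure on $\Ga_0$ for which the remaining digits
are independent and uniform in $D$. Prescribing the first $n$ digits gives a set
of measure at most $b^{-\al n}$. Hence, for every interval $I$ of length $|I|$,
\begin{equation}\label{strip}
\mu(\rr\times I)\lkb|I|^\al.
\end{equation}
The aim of this section is the following estimate.

\begin{prop}\label{pairs}
There is $\te_0\in(0,1/8]$ such that, for all $0<\te\leq\te_0$, $0<\de\leq1$ and
$\om\in\cc$, the set
$$S=\{(p,q)\in\Ga_0\times\Ga_0:|e^{i\te}p+\om-q|\leq\de\}$$
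satisfies $(\mu\times\mu)(S)\lkb\de^d\te^{-\al}$.
\end{prop}

The zeros in the codes were inserted to obtain the next lemma.

\begin{lemma}\label{holder}
Let $p,p'\in\Ga_0$ and $P=p-p'$. Then $|P_1|\lkb|P_2|^{1/s}$. If $p$ and $p'$
have the same $m$-type, then also
$$\|P_1\|_{a^{-m}}\lkb\|P_2\|_{b^{-m}}^{1/s}.$$
\end{lemma}

\begin{proof}
We begin with the second inequality. Let $t,t'$ be the codes, and let $j$ be the
first index after $m$ with $t_j\neq t'_j$. (If there is none, then
$P_1\in a^{-m}\zz$.) As the types agree, so do the base $a$ digits of $x(t)$ and
$x(t')$ in the positions $m+1,\dots,j-1$. Thus $\|P_1\|_{a^{-m}}\leq a^{1-j}$.

On the other hand, $P_2\equiv(t_j-t'_j)b^{-j}+r$ modulo $b^{1-j}$, where
$|r|\leq b^{-j}-b^{-j-L}$ because both codes have a zero in one of the positions
$j+1,\dots,j+L$. Since $0<|t_j-t_j'|<b$, we get
$$\|P_2\|_{b^{-m}}\geq\|P_2\|_{b^{1-j}}\geq b^{-j-L}.$$
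The second inequality follows, as $b^{1/s}=a$. For $m=0$ the same argument gives
$|P_1|\leq a^{1-j}$ and $|P_2|\geq b^{-j-L}$, which proves the first.
\end{proof}

\begin{lemma}\label{classes}
Let $\te_0$ be small enough, let $0<\de\leq\te\leq\te_0$, and define $m\geq 0$
by $a^{-m-1}<8\te\leq a^{-m}$. Then $S$ can be divided into
$O(K_m^2\de^{-s^2})$ classes so that $|p_2-p_2'|\lkb\de/\te$ whenever $(p,q)$
and $(p',q')$ belong to the same class.
\end{lemma}

\begin{proof}
Cut the circle $\rr/b^{-m}\zz$ into $\lceil\de^{-s^2}\rceil$ equal arcs.
Classify $(p,q)\in S$ by the $m$-type of $p$, the $m$-type of $q$, and the arc
containing $p_2$. For two pairs in the same class, put
$$P=p-p',\qquad Q=q-q',\qquad W=Q-P,\qquad h=|P_2|.$$
Then $|W-(e^{i\te}-1)P|\leq2\de$. We have $|P|\leq\sqrt2$, and $|P|\lkb h\leq 1$
by Lemma \ref{holder}. Consequently
$$
|W|\leq4\te\leq\tfrac12a^{-m},\qquad |W|\lkb\te h+\de,\qquad
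W_1=-\te P_2+O(\te^2h+\de).
$$
By the first two of these, Lemma \ref{holder}, and the inequality
$\|Q_2\|_{b^{-m}}\leq\|P_2\|_{b^{-m}}+|W|$,
\begin{align*}
|W_1|=\|W_1\|_{a^{-m}}&\leq\|P_1\|_{a^{-m}}+\|Q_1\|_{a^{-m}}\\
&\lkb\|P_2\|_{b^{-m}}^{1/s}+\|Q_2\|_{b^{-m}}^{1/s}
\lkb\|P_2\|_{b^{-m}}^{1/s}+\te^{1/s}h+\de.
\end{align*}
The third now gives
$\te h\lkb\|P_2\|_{b^{-m}}^{1/s}+\de+(\te^2+\te^{1/s})h$. Since $1/s>1$, the
last term is absorbed by the left hand side if $\te_0$ is small enough. So
\begin{equation}\label{key}
\te h\lkb\|P_2\|_{b^{-m}}^{1/s}+\de.
\end{equation}

We apply \eqref{key} twice. As $p_2$ and $p_2'$ lie in the same arc,
$\|P_2\|_{b^{-m}}^{1/s}\leq a^{-m}\de^s\lkb\te\de^s$, and therefore
$h\lkb\de^s+\de/\te$. If $\de^s\leq\de/\te$, we are done. Otherwise
$\|P_2\|_{b^{-m}}\leq h\lkb\de^s$, and \eqref{key} yields $\te h\lkb\de$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pairs}]
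For fixed $p$, the points $q$ with $(p,q)\in S$ have measure $O(\de^\al)$ by
\eqref{strip}. If $\te<\de$, this suffices, because
$\de^\al\leq\de^{2\al}\te^{-\al}\leq\de^d\te^{-\al}$.

If $\te\geq\de$, then by Lemma \ref{classes} the points $p$ that occur in $S$
lie in $O(K_m^2\de^{-s^2})$ horizontal strips of width $O(\de/\te)$. Our
assumption gives $K_m^2\lkb a^{m/L}\leq\de^{-1/L}$. By \eqref{strip} and
Fubini's theorem,
\[
(\mu\times\mu)(S)\lkb\de^{-1/L-s^2}\,(\de/\te)^\al\,\de^\al=\de^d\te^{-\al}.
\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{lower} from Proposition \ref{pairs}}
\label{energy}

This is the usual energy argument (see \cite[Chapter 8]{M}), arranged so that no
measurable selection is needed. Fix $0<u<d$. Cover $E$ by open discs
$B_1,B_2,\dots$ of diameters $r_1,r_2,\dots$, and let $U$ be their union. Since
$\Ga$ is compact, an inclusion $e^{i\te}\Ga+\om\subset U$ persists under small
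changes of $\te$. By the compactness of $[0,\te_0]$, there is a step function
$\te\mapsto\om_\te$ with $e^{i\te}\Ga+\om_\te\subset U$ for all
$\te\in[0,\te_0]$.

Let $\nu$ be the distribution of $e^{i\te}p+\om_\te$, where $\te$ is uniform in
$[0,\te_0]$ and $p$ is independent of $\te$ with distribution $\mu$. Then
$\nu(U)=1$. Apply Proposition \ref{pairs} to the relative position of two
copies. As $\al<1$, we obtain for $0<\de\leq1$ that
$$
(\nu\times\nu)\{(z,z'):|z-z'|\leq\de\}
\lkb\de^d\int_0^{\te_0}\!\!\int_0^{\te_0}
\frac{d\te\,d\te'}{|\te-\te'|^\al}\lkb\de^d.
$$
Summing over dyadic $\de$ gives $\iint|z-z'|^{-u}\,d\nu(z)\,d\nu(z')\lkb1$, with
a constant independent of the cover. Put $B_k'=B_k\setminus\bigcup_{l<k}B_l$. By
the Cauchy--Schwarz inequality,
$$
1=\Big(\sum_k\nu(B_k')\Big)^2
\leq\sum_kr_k^u\cdot\sum_k\frac{\nu(B_k')^2}{r_k^u}
\leq\sum_kr_k^u\cdot\iint\frac{d\nu(z)\,d\nu(z')}{|z-z'|^u}
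\lkb\sum_kr_k^u.
$$
Hence $\dim E\geq u$. Letting $u\to d$ and then $L\to\infty$ proves Theorem
\ref{lower}. \qed

\section{Proof of Theorem \ref{counter}}\label{example}

A small rotation moves the parabola $x=\ep y^2$ almost onto a translate of
itself. Rewriting the base $b$ digits of $y$ in base $a$ is an additive
operation, apart from carries. We shall make $x$ close to the sum of these two
functions of $y$, up to a small number of possible errors.

\subsection{The graph}
Let $a\geq b^2$, so that $s\leq1/2$. Put $n_0=0$ and $n_k=k!$ for $k\geq1$. We
define the maps $\varphi_{t|_{j-1}}$ separately on each block
$n_{k-1}<j\leq n_k$. Fix $k\geq1$ and write
$$N=n_{k-1},\qquad n=n_k,\qquad\de=a^{-n},\qquad\ep=\frac{\de^{1-s}}{2b^2}.$$
Thus $\de^s=b^{-n}$. Since $s\leq1/2$ and $n\geq2N$, we have
\begin{equation}\label{eps}
\ep\leq\de^s,\qquad\ep^2\leq\ep\de^s\leq\de,\qquad a^N\ep<1.
\end{equation}
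For $t\in D^\nn$ let $y_j=\sum_{l\leq j}t_lb^{-l}$, with $y_0=y_{-1}=0$. Define
$$
A_j=\lfloor a^j\ep y_{j-1}^2\rfloor\quad(N\leq j\leq n),\qquad
c_j=A_j-aA_{j-1}\quad(N<j\leq n).
$$
By \eqref{eps}, $A_N=0$. For $N<j\leq n$, the number
$\rho=a^j\ep(y_{j-1}^2-y_{j-2}^2)$ satisfies
$$0\leq\rho\leq2a^j\ep b^{2-j}=(a/b)^{j-n}\leq1.$$
If $\xi\in[0,1)$ is the fractional part of $a^{j-1}\ep y_{j-2}^2$, then
$c_j=\lfloor a\xi+\rho\rfloor$. So $0\leq c_j\leq a$.

Let $e_j=1$ if $c_j\geq b$, and $e_j=0$ otherwise. Since $a\geq2b$, the integer
$c_j-be_j$ lies between $0$ and $a-b$. It depends only on $t|_{j-1}$. Therefore
$$\varphi_{t|_{j-1}}(t_j)=t_j+c_j-be_j$$
defines an increasing map from $D$ to $\{0,\dots,a-1\}$. Doing this for every
$k$ defines the Cantor graph $\Ga$.

\subsection{The Besicovitch set}
We first work at a single scale.

\begin{lemma}\label{scale}
For every $k\geq1$ there is a union $F_k$ of $O(a^N4^n\de^{s-2})$ open discs of
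radius $\de$ with the following property. For each $\te\in[0,\pi]$ there is
$\om$ with $|\om|\leq3$ and $e^{i\te}\Ga+\om\subset F_k$.
\end{lemma}

\begin{proof}
Let $G=b^{-n}\zz\cap[0,1)$. For $v=\sum_{j\leq n}v_jb^{-j}\in G$ with
$v_j\in D$, put $g(v)=\sum_{j\leq n}v_ja^{-j}$. By telescoping and \eqref{eps},
$$
\sum_{N<j\leq n}c_ja^{-j}=a^{-n}A_n=\ep y_{n-1}^2+O(\de)=\ep y_n^2+O(\de).
$$
With $v=y_n\in G$, it follows that
\begin{equation}\label{form}
x(t)=g(v)+\ep v^2+z+O(\de),\qquad y(t)=v+O(\de^s),
\end{equation}
where
$$
z=\sum_{j\leq N}\big(\varphi_{t|_{j-1}}(t_j)-t_j\big)a^{-j}
-b\sum_{N<j\leq n}e_ja^{-j}.
$$
As $t$ varies, $z$ takes at most $a^N2^n$ values.

Let $0\leq\psi<2\ep$, and choose $h\in G$ with
$|\psi-2\ep h|\leq2\ep\de^s\leq2\de$. By \eqref{eps}, multiplication by
$e^{-i\psi}$ sends the point \eqref{form} to
$$\big(x(t)+2\ep hv+O(\de),\ v+O(\de^s)\big).$$
Translating by $\om=g(h)+\ep h^2+ih$, which has modulus at most $3$, completes
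the square and gives
$$\big(g(v)+g(h)+\ep(v+h)^2+z+O(\de),\ v+h+O(\de^s)\big).$$
The sum $v+h$ takes fewer than $2b^n$ values. Together with the $n$ carries of
the base $b$ addition, it determines every $v_j+h_j$, and hence $g(v)+g(h)$. So
the pair $(v+h,\,g(v)+g(h))$ takes at most $2b^n2^n$ values.

Thus the copies of $\Ga$ obtained for all $\psi\in[0,2\ep)$ lie in one family of
at most $2a^N4^n\de^{-s}$ rectangles of size $O(\de)\times O(\de^s)$. These are
covered by $O(a^N4^n\de^{-1})$ open discs of radius $\de$. Every
$\te\in[0,\pi]$ can be written as $2\ep l-\psi$ with $0\leq\psi<2\ep$, where the
integer $l$ takes $O(\de^{s-1})$ values. Let $F_k$ be the union of the rotations
of our discs about the origin through these angles $2\ep l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $\zeta_1,\zeta_2,\dots$ be dense in $\cc$, and put
$$
U_M=\bigcup_{k\geq M}\ \bigcup_{l\leq k}(F_k+\zeta_l),\qquad
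E=\bigcap_{M\geq1}U_M.
$$
This is a $G_\de$ set. If $\beta>2-s+\log4/\log a$, then
$$\sum_k k\,a^{n_{k-1}}\,4^{n_k}\,a^{-n_k(s-2+\beta)}<\infty,$$
because $n_{k-1}=o(n_k)$. By Lemma \ref{scale}, the $\beta$-dimensional
Hausdorff measure of $E$ is zero. This proves the bound on $\dim E$.

It remains to find the copies of $\Ga$. Fix $\te\in[0,\pi]$. For each $k$, let
$\om_k$ be a translation given by Lemma \ref{scale}, and let $\om^*$ be a limit
point of the bounded sequence $(\om_k)$. The set
$$V_M=\{\om\in\cc:e^{i\te}\Ga+\om\subset U_M\}$$
is open, since $\Ga$ is compact. It contains $\om_k+\zeta_l$ whenever
$k\geq\max(M,l)$. Its closure therefore contains every $\om^*+\zeta_l$, so $V_M$
is dense. By Baire's theorem some $\om$ lies in all the sets $V_M$, and then
$e^{i\te}\Ga+\om\subset E$.
\end{proof}

\end{document}
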